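\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\lb}{\bar\lambda}
\newcommand{\Kt}{\widetilde K}

\title{Non-homogeneous 3-point functions of higher spin currents\\
in 3d CFT in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed spinor-helicity formula for the Euclidean 3-point functions of conserved currents in a 3d CFT. It holds for all integer spins $s_i\ge1$ and all helicities, on both sides of the triangle inequality, and it includes the non-homogeneous part. Each term is a monomial times at most two incomplete beta functions, which here are finite binomial sums. We prove that the formula gives the free boson and free fermion correlators, and that it solves the inhomogeneous conformal Ward identity with Ward--Takahashi terms that we find for all spins. The helicity relation between the boson and the fermion conjectured by Aharony, Kalloor and Kukolj follows. We also obtain the parity-odd contact term for all spins, and the two parity-odd correlators of a weakly broken current outside the triangle.
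\end{abstract}

\section{Introduction}

The 3-point functions of conserved currents are basic data of a three-dimensional CFT. In position space Giombi, Prakash and Yin \cite{GPY} found two parity-even structures, realised by a free boson and a free fermion. They also found one parity-odd structure when the spins obey the triangle inequalities, and conjectured that this list is complete; see also \cite{MZ,GGKPS,BS}. Applications to cosmology and to the flat space limit require these correlators in momentum space, where spins one and two were treated in \cite{MP,BMS,Baumann}.

Jain, John, Mehta, Nizami and Suresh \cite{JJMNS} took up general spins in spinor-helicity variables. They divided a correlator into a homogeneous part, which the special conformal generator annihilates, and a non-homogeneous part, which is sourced by the Ward--Takahashi (WT) identity. They found the homogeneous part for spins inside the triangle. For three currents they gave the non-homogeneous part of $\ab{JJJ}$, $\ab{TJJ}$ and $\ab{TTT}$. The WT identity and the non-homogeneous part for general spin were left open, as were spins outside the triangle and weakly broken currents.

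Several developments since then bear on these questions.
\begin{itemize}
\item Jain and John \cite{JJ} related the two parts to free boson and free fermion correlators, and related parity-odd to parity-even correlators. Outside the triangle the whole correlator is non-homogeneous \cite{JJ,JJMD}. Aharony, Kalloor and Kukolj \cite{AKK} conjectured, from low-spin examples, that there the boson and the fermion differ only by a helicity-dependent sign.
\item Skvortsov \cite{Skv}, using Metsaev's vertices \cite{Met}, had earlier given an all-spin construction in light-front variables. It involves an ordered exponential of differential operators and is not manifestly rotation invariant. Covariant results for special vertices appear in \cite{SY,SvD}.
\item Twistor and Grassmannian methods give compact all-spin formulas \cite{Twist,Bala,CGK,Grass}. These solve the homogeneous Ward identity, so they describe Wightman functions or discontinuities. Supersymmetry has been used to go beyond the discontinuities \cite{Beyond}.
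\end{itemize}
To our knowledge no closed covariant expression for the Euclidean helicity components has been given for general spins.

In this paper we find one, equation \eqref{main}. The idea is to treat the eight helicity configurations together, as eight choices of sign for the energies. The two monomial solutions of the homogeneous Ward identity have poles on four lines in the space of these signed energies. For each helicity configuration one line is the total energy pole and the other three are unphysical. The correlator is a monomial times a partition of unity that removes the unphysical poles, and this partition of unity is built from incomplete beta functions. The WT identity is then an output of the calculation.

Section \ref{sec:setup} fixes notation and collects two facts about contact terms. Section \ref{sec:formula} states the formula and compares it with known cases. In Section \ref{sec:free} we prove that it gives the free field correlators, and deduce the conjecture of \cite{AKK}. Section \ref{sec:WT} derives the WT terms and the parity-odd contact term. Section \ref{sec:odd} constructs the parity-odd correlators, including the weakly broken ones. Appendix \ref{app:K} derives the form of the conformal generator for general spin. Appendix \ref{app:count} proves the upper bound on the number of structures, so that our completeness statement does not rest on a conjecture.

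\section{Current correlators in spinor-helicity variables}\label{sec:setup}

\subsection{Signed energies}

Let $s_1\ge s_2\ge s_3\ge1$ be integers and $S=s_1+s_2+s_3$. The momenta $p_i$ sum to zero, $k_i=|p_i|$ and $E=k_1+k_2+k_3$. The letters $i,j,l$ denote distinct elements of $\{1,2,3\}$ unless stated otherwise.

For two-component spinors put $\ab{\xi\chi}=\det(\xi,\chi)$. With $\slashed q=q\cdot\sigma$, the bracket $\ab{\xi|q|\chi}=\det(\xi,\slashed q\chi)$ is symmetric in $\xi$ and $\chi$. Taking a $2\times2$ determinant gives
\begin{equation}\label{gram}
\ab{\xi|q|\chi}\ab{\xi'|q|\chi'}-\ab{\xi|q|\chi'}\ab{\xi'|q|\chi}=-q^2\ab{\xi\xi'}\ab{\chi\chi'} .
\end{equation}
A spinor defines a null vector $z(\xi)$ by $\slashed z=2|\xi\rangle\langle\xi|$, so that $z\cdot q=\ab{\xi|q|\xi}$ and $z(\xi)\cdot z(\chi)=-2\ab{\xi\chi}^2$. We contract the $i$th current with $z(\xi_i)$ and drop the momentum delta function. The correlator $\Psi$ is then a polynomial of degree $2s_i$ in $\xi_i$, and it is homogeneous of degree $S-3$ in the momenta.

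Write
\begin{equation}
\slashed p_i=|\lambda_i\rangle\langle\lb_i|+|\lb_i\rangle\langle\lambda_i|,\qquad
\slashed p_i\lambda_i=\omega_i\lambda_i,\qquad
\omega_i=\ab{\lb_i\lambda_i}=\eta_ik_i,\qquad \eta_i=\pm1 .
\end{equation}
The \emph{helicity component} $\Psi_\eta$ is the value of $\Psi$ at $\xi_i=\lambda_i$, and we write $z_i=z(\lambda_i)$. Thus $\lambda_i$ is the polarisation spinor for either helicity, and the helicity $\eta_is_i$ is recorded in the sign of $\omega_i$. To compare with \cite{JJMNS}, exchange $\lambda_i$ and $\lb_i$ on the legs of one helicity and divide by $\prod_ik_i^{s_i}$.

We introduce four energies and four integers,
\begin{equation}
v_0=\omega_1+\omega_2+\omega_3,\quad v_i=2\omega_i-v_0,\qquad n_0=S,\quad n_i=2s_i-S .
\end{equation}
They satisfy
\begin{equation}\label{pairs}
v_0+v_i=-(v_j+v_l)=2\omega_i,\qquad n_0+n_i=-(n_j+n_l)=2s_i .
\end{equation}
We always have $n_2,n_3<0$. The triangle inequalities hold exactly when $n_1=s_1-s_2-s_3\le0$.

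Put $a(\eta)=0$ if the three signs $\eta_i$ agree, and $a(\eta)=i$ if $\eta_i$ differs from the other two. Then $v_{a(\eta)}=\pm E$. Up to sign the other three $v_b$ are the quantities $E-2k_i$, which vanish for collinear momenta. Finally let
\begin{equation}
A=\ab{23}^{-n_1}\ab{31}^{-n_2}\ab{12}^{-n_3},\qquad
M=A\,v_1^{\max(n_1,0)},\qquad
\Omega=\prod_i\omega_i^{2s_i-1},
\end{equation}
where $\ab{ij}=\ab{\lambda_i\lambda_j}$. By rotation invariance $\Psi_\eta/A$ is a function of $\omega$. When these functions are rational, they are odd under $\eta\to-\eta$ at fixed $\omega$ for a parity-even correlator, and even for a parity-odd one.

For non-collinear momenta we can rescale the spinors so that $\ab{12}=\ab{23}=\ab{31}=1$. We call this the \emph{standard frame}. In it $A=1$ and $\lambda_1+\lambda_2+\lambda_3=0$. Momentum conservation gives $\ab{1|p_2|3}=\omega_3-\omega_1$, and therefore $\ab{1|p_2|1}=-\ab{1|p_3|1}=v_1$. This fixes
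\begin{equation}\label{lbar}
\lb_2=\omega_2\lambda_1-\tfrac12v_1\lambda_2,\qquad \lb_3=-\omega_3\lambda_1+\tfrac12v_1\lambda_3 .
\end{equation}
Conversely, \eqref{lbar} defines complex momenta for any complex $\omega$. For general normalisation of the spinors,
\begin{equation}\label{Q}
Q_1\equiv\ab{1|p_2|1}=v_1\frac{\ab{12}\ab{31}}{\ab{23}},\qquad\text{and cyclically.}
\end{equation}

\subsection{The conformal Ward identity}

For a null vector $y=z(\chi)$ let $\Kt_y=2\sum_i(\chi\cdot\partial_{\lambda_i})(\chi\cdot\partial_{\lb_i})$. Let $W_i$ be the helicity component of the divergence on leg $i$, obtained by contracting one index with $p_i$. The helicity components of the special conformal Ward identity are
\begin{equation}\label{CWI}
\Kt_y\frac{\Psi_\eta}{\Omega}=\sum_i2s_i(2s_i-1)\,\frac{y\cdot z_i}{\omega_i^2}\,\frac{W_i}{\Omega}.
\end{equation}
This is the equation studied in \cite{JJMNS}. Appendix \ref{app:K} derives it for general spin.

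The two-point function, with one leg in a helicity state and the other contracted with $z(\xi)$, is
\begin{equation}\label{2pt}
(c\,\eta+ic')\,\omega^{2s-1}\ab{\lambda\xi}^{2s},
\end{equation}
where $c'$ multiplies the parity-odd contact term. A WT identity says that $W_i$ is a sum of differential operators acting on the two-point functions of the other two currents. For $c'=0$ this means
\begin{equation}\label{WTform}
W_i=\sum_{j\ne i}\eta_j\,\omega_j^{2s_j-1}\,U_{ij},
\end{equation}
where $U_{ij}$ is the helicity component of a \emph{polynomial tensor}, by which we mean a rotation-invariant polynomial in the momenta and the $\xi$'s.

\subsection{Contact terms}

\begin{lemma}\label{lem:poly}
The helicity components of polynomial tensors of spins $s_1,s_2,s_3$ are exactly the expressions $M\,g(\omega)$, with $g$ a polynomial that does not depend on $\eta$.
\end{lemma}

\begin{proof}
The invariants are generated by traces and brackets $\ab{i|\cdots|j}$ of products of the $\slashed p$'s, where $i=j$ is allowed. Only two momenta are independent. The Clifford algebra and $\slashed p_j\lambda_j=\omega_j\lambda_j$ therefore reduce the generators to the $\omega_i$ and to brackets containing at most one momentum. For $i\ne j$ such a bracket is $\ab{ij}$ times a polynomial in $\omega$. For $i=j$ it is $0$ or $\pm Q_i$.

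By \eqref{Q}, any monomial in these generators with the right spins is $A$ times a polynomial in $\omega$. Only $Q_1$ contains a negative power of $\ab{23}$. So if $n_1>0$ the monomial contains $Q_1^{n_1}$, and the polynomial is divisible by $v_1^{n_1}$.

Conversely, $M$ is a polynomial tensor: it equals $A$ if $n_1\le0$, and $Q_1^{n_1}\ab{12}^{2s_2}\ab{31}^{2s_3}$ if $n_1>0$. Multiplication by $\omega_i$ is produced by the operator $(\slashed p_i\xi_i)\cdot\partial_{\xi_i}/2s_i$.
\end{proof}

If $t_j$ is a polynomial tensor, the Fourier transform of $t_j/k_j$ is supported at $x_i=x_l$. We write $\simeq$ for equality of helicity components after adding a contact term $\sum_jt_j/k_j$. The next lemma shows that a total energy pole is never a contact term.

\begin{lemma}\label{lem:pole}
Suppose that $\Psi$ is rational in the $p_i$ and $k_i$, and that some $\Psi_\eta/A$ has a pole at $E=0$. Then the correlator is non-zero at separated points.
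\end{lemma}

\begin{proof}
A tempered distribution supported at coincident points is annihilated by a power of $(e\cdot x_{12})(e\cdot x_{23})(e\cdot x_{31})$, for any vector $e$. In momentum space $e\cdot x_{ij}$ is proportional to the derivative $e\cdot(\partial_{p_i}-\partial_{p_j})$, which sends $E$ to $e\cdot(p_i/k_i-p_j/k_j)$.

Take the complex momenta \eqref{lbar} at a generic $\omega$ with $E=0$. They are not parallel, because the $\lambda_i$ are three distinct eigendirections. For generic $e$ all three derivatives of $E$ are therefore non-zero there. Each derivative raises the order of the pole, so no product of them annihilates $\Psi$.
\end{proof}

\section{Three-point functions: the solution for general spin}\label{sec:formula}

There are two parity-even solutions, labelled by a sign $\sigma$. Put $\nu_a=\sigma n_a$ for $a=0,1,2,3$, and
\begin{equation}\label{X}
X_+=A\,v_0^{-n_0},\qquad X_-=A\,v_1^{n_1}v_2^{n_2}v_3^{n_3},\qquad\text{so that}\qquad
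X_\sigma=M\prod_{a:\ \nu_a>0}v_a^{-\nu_a}.
\end{equation}
For a pair $a\ne b$ with $\nu_a+\nu_b>0$ define
\begin{equation}\label{I}
I_{ab}=\frac{1}{(v_a+v_b)^{N}}\sum_{r=\max(\nu_b,0)}^{N}\binom Nr v_b^{\,r}\,v_a^{N-r},\qquad N=\nu_a+\nu_b-1 .
\end{equation}
By \eqref{pairs} these pairs are $\{0,i\}$ for $\sigma=+$ and $\{j,l\}$ for $\sigma=-$. In both cases the denominator is $(2\sigma\omega_i)^{2s_i-1}$.

The binomial theorem gives $I_{ab}+I_{ba}=1$. We have $I_{ab}=1$ if $\nu_b\le0$ and $I_{ab}=0$ if $\nu_a\le0$. Otherwise $I_{ab}$ is the regularised incomplete beta function $I_x(\nu_b,\nu_a)$ at $x=v_b/(v_a+v_b)$. It then vanishes to order $\nu_b$ at $v_b=0$ and equals $1$ at $v_a=0$.

Our formula is
\begin{equation}\label{main}
\boxed{\;\Psi^\sigma_\eta=\frac14\,\Omega\,X_\sigma\Big[\eta_1\eta_2\eta_3+\sum_{j=1}^3\eta_j\,(2G^\sigma_j-1)\Big],\qquad
G^+_j=I_{0i}I_{0l},\quad G^-_j=I_{ji}I_{jl}.\;}
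\end{equation}

\subsection{Inside and outside the triangle}

Put $\Phi_0=\frac12(G_1+G_2+G_3-1)$ and $\Phi_j=G_j-\Phi_0$, so that $\sum_a\Phi_a=1$. Evaluating the bracket in \eqref{main} gives
\begin{equation}\label{sheet}
\Psi^\sigma_\eta=X_\sigma\,\Phi_{a(\eta)}\prod_ik_i^{2s_i-1}.
\end{equation}
There are four cases:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|cccc}
\sigma&\text{spins}&\Phi_0&\Phi_1&\Phi_2&\Phi_3\\ \hline
+&n_1\le0&1&0&0&0\\
+&n_1>0&I_{01}&I_{10}&0&0\\
-&n_1\ge0&0&0&I_{23}&I_{32}\\
-&n_1<0&-\frac12C&I_{12}I_{13}+\frac12C&I_{21}I_{23}+\frac12C&I_{31}I_{32}+\frac12C
\end{array}
\end{equation}
Here
\begin{equation}
C=I_{12}I_{23}I_{31}+I_{21}I_{32}I_{13}.
\end{equation}
The last row uses $G_1+G_2+G_3+C=1$, which is the expansion of $\prod_{i<j}(I_{ij}+I_{ji})=1$. The first row is the homogeneous solution of \cite{JJMNS}. The other three rows are non-homogeneous.

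\begin{lemma}\label{lem:reg}
Let $a=a(\eta)$. If $\nu_a\le0$, then $\Psi^\sigma_\eta/M$ is a polynomial in $\omega$. If $\nu_a>0$, its only pole is at $E=0$, and the order is exactly $\nu_a=|\eta_1s_1+\eta_2s_2+\eta_3s_3|$.
\end{lemma}

\begin{proof}
Each unordered pair occurs at most once in each product in \eqref{table}, so $\Omega\Phi_a$ is a polynomial. By inspection it is divisible by $v_b^{\nu_b}$ for every $b\ne a$ with $\nu_b>0$. This cancels all poles of \eqref{X} except the one in $v_a=\pm E$. If $\nu_a>0$, then $\Phi_a=1$ at $v_a=0$, so that pole keeps its order.
\end{proof}

Outside the triangle the result can be made more explicit, using
$I_x(m,n)=x^m\sum_{r=0}^{n-1}\binom{m-1+r}{r}(1-x)^r$. Let $n_1>0$, $\eta_1=+$ and $h=s_1+\eta_2s_2+\eta_3s_3$. Only the solution with $\sigma=\eta_2\eta_3$ is non-zero in this component, and
\begin{equation}\label{outside}
\Psi^\sigma_\eta=M\,\frac{\prod_ik_i^{2s_i-1}}{(2k_1)^{2s_1}}\sum_{r=1}^{h}\binom{2s_1-1-r}{h-r}\Big(\frac{2k_1}{E}\Big)^r .
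\end{equation}

\subsection{Examples}

Let $b_{123}=k_1k_2+k_2k_3+k_3k_1$ and $c_{123}=k_1k_2k_3$. Substitution in \eqref{sheet} gives
\begin{align}
\ab{JJJ}:\quad&\Psi^-_{+++}=\frac A8,\qquad \Psi^-_{++-}=\frac A8\,\frac{E-2k_3}{E},\\
\ab{TJJ}:\quad&\Psi^-_{+++}=0,\qquad \Psi^-_{++-}=\frac A4\,k_2k_3\,\frac{E+k_1}{E^2},\\
\ab{TTT}:\quad&\Psi^-_{++\pm}=-\frac A{64}\Big[\frac{(k_1+k_2\pm k_3)^2}{E^2}\,(E^3-Eb_{123}-c_{123})-3\sum_ik_i^3\Big].
\end{align}
Up to normalisation these are the three known non-homogeneous solutions, as listed in \cite{JJMNS}. The extra term $A\sum_ik_i^3$ in the last line is the parity-even contact term of $\ab{TTT}$ discussed there. Higher spins take no more work. For instance,
\begin{equation}
\ab{J_4TT}:\quad\Psi^-_{++-}=A\,k_2^3k_3^3\;\frac{5E^3+5E^2k_1+4Ek_1^2+2k_1^3}{32E^4}.
\end{equation}

\section{Free boson and free fermion correlators}\label{sec:free}

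We give the free currents flavour indices so that one orientation of the triangle diagram contributes. For singlet currents the two orientations add if $S$ is even and cancel if $S$ is odd.

Let $\ell_i$ be the momentum of the line opposite to vertex $i$, and define, with cyclic permutations,
\begin{equation}
p_1=\ell_2-\ell_3,\qquad L_1=\ab{1|\ell_2|1}=\ab{1|\ell_3|1},\qquad R_1=\ab{2|\ell_1|3}.
\end{equation}
Since $z_i\cdot p_i=0$, total derivatives drop out of helicity components. The free currents then reduce to non-zero multiples of $\bar\phi(z\cdot\partial)^s\phi$ and $\bar\psi\slashed z(z\cdot\partial)^{s-1}\psi$. We normalise their vertices to $L_i^{s_i}$ and $|\lambda_i\rangle\langle\lambda_i|L_i^{s_i-1}$, with propagators $1/\ell^2$ and $\slashed\ell/\ell^2$. Including the sign of the fermion loop,
\begin{equation}\label{loop}
\Psi^{B,F}_\eta=\int\frac{d^3\ell}{(2\pi)^3}\frac{\mathcal N_{B,F}}{\ell_1^2\ell_2^2\ell_3^2},\qquad
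\mathcal N_B=\prod_iL_i^{s_i},\qquad \mathcal N_F=-R_1R_2R_3\prod_iL_i^{s_i-1}.
\end{equation}
We use dimensional regularisation, in which these one-loop integrals have no poles at $d=3$.

With this normalisation the two theories have equal two-point functions. In a bubble with momenta $\ell$ and $\ell'=\ell-p$ the two polarisation spinors are $\lambda$ and $\lb$. The fermion numerator is $-(\ell\cdot p)(\ell'\cdot p)(L_1L_2)^{s-1}$. Terms containing $\ell^2$ or $\ell'^2$ integrate to zero. Modulo these, $\ell'\cdot p=-\ell\cdot p$, and $(\ell\cdot p)^2=L_1L_2$ by \eqref{gram}. The numerator therefore reduces to the bosonic one, $(L_1L_2)^s$.

\begin{theorem}\label{thm:free}
For all spins $s_i\ge1$ and all helicities,
\begin{equation}\label{BF}
\Psi^B\simeq\tfrac14(\Psi^-+\Psi^+),\qquad \Psi^F\simeq\tfrac14(\Psi^--\Psi^+).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: reduction.} We use the standard integrand reduction \cite{OPP,Forde}. The components of $\ell_1$ in the plane of the momenta are affine functions of the $\ell_i^2-\ell_j^2$. Odd powers of the normal component integrate to zero, and its square is a polynomial in the $\ell_i^2$. The only denominator in these substitutions is the Gram determinant $(p_1\times p_2)^2\propto v_0v_1v_2v_3$.

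A term with one cancelled propagator is a tensor bubble, which equals a polynomial in the momenta divided by $k_j$. Terms with two cancelled propagators vanish. The scalar triangle equals $1/(8k_1k_2k_3)$. Hence
\begin{equation}\label{red}
\Psi^{B,F}=\frac{\tau_0}{8k_1k_2k_3}+\sum_j\frac{\tau_j}{k_j},
\end{equation}
where each $\tau$ is a polynomial tensor divided by a power of the Gram determinant. The coefficient $\tau_0$ is the average of $\mathcal N$ over the two solutions of $\ell_1^2=\ell_2^2=\ell_3^2=0$, which differ by the sign of the normal component.

\emph{Step 2: the triple cut.} Work in the standard frame. The $z_i$ form a basis, so the $L_i$ are affine coordinates for the loop momentum. From $\lambda_1+\lambda_2+\lambda_3=0$ and \eqref{gram},
\begin{equation}\label{LR}
L_i+R_j+R_l=\omega_i,\qquad \ell_i^2=R_i^2-L_jL_l .
\end{equation}
The first set of equations determines the $R$'s from the $L$'s. The two solutions of the cut conditions are
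\begin{equation}
(+):\ \ L_i=\frac{\omega_i^2}{v_0},\ \ R_i=\frac{\omega_j\omega_l}{v_0};\qquad\quad
(-):\ \ L_i=\frac{\omega_i^2v_i}{v_jv_l},\ \ R_i=-\frac{\omega_j\omega_l}{v_i}.
\end{equation}
Both are checked by substitution in \eqref{LR}, the second using $\omega_iv_i-\omega_jv_j-\omega_lv_l=v_jv_l$. On the solution $(\pm)$ we have $\prod_iL_i^{s_i}=\omega_1\omega_2\omega_3\,\Omega X_\pm$ and $R_1R_2R_3=\pm L_1L_2L_3$. The first term of \eqref{red} therefore has helicity components
\begin{equation}
\tfrac1{16}\,\eta_1\eta_2\eta_3\,\Omega\,(X_-+X_+)\ \ \text{for }B,\qquad
\tfrac1{16}\,\eta_1\eta_2\eta_3\,\Omega\,(X_--X_+)\ \ \text{for }F.
\end{equation}
These are the terms proportional to $\eta_1\eta_2\eta_3$ on the right of \eqref{BF}. By Lemma \ref{lem:poly}, the difference between the two sides of either equation in \eqref{BF} has the form
\begin{equation}\label{diff}
D_\eta=M\sum_j\eta_j\,\frac{g_j(\omega)}{\omega_j}.
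\end{equation}
Each $g_j$ is independent of $\eta$ and is a polynomial divided by a power of $v_0v_1v_2v_3$.

\emph{Step 3: collinear momenta.} Feynman parameters express \eqref{loop} as a finite sum of polynomial tensors times integrals
\[
\int d^3\alpha\;\delta\Big(1-\sum_i\alpha_i\Big)\,\alpha_1^{r_1}\alpha_2^{r_2}\alpha_3^{r_3}\,
(\alpha_2\alpha_3k_1^2+\alpha_3\alpha_1k_2^2+\alpha_1\alpha_2k_3^2)^{m-3/2},\qquad r_i,m\ge0 .
\]
These converge and are continuous for all $k_i>0$. By Lemma \ref{lem:poly}, $\Psi^{B,F}_\eta/M$ stays bounded as the momenta become collinear. By Lemma \ref{lem:reg} so does $\Psi^\sigma_\eta/M$. Thus $D_\eta/M$ has no pole at $v_b=0$ whenever $b\ne a(\eta)$.

Now fix $b$. The six sign vectors $\eta$ with $a(\eta)\ne b$ span $\mathbb R^3$, so each $g_j$ is separately regular at $v_b=0$. This holds for all four values of $b$, so the $g_j$ are polynomials. By Lemma \ref{lem:poly}, $D_\eta=\sum_jMg_j/k_j$ is a contact term.
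\end{proof}

The correlators $\Psi^B$ and $\Psi^F$ are linearly independent at separated points. Indeed, in the component $+++$ only $\Psi^+$ has a pole at $E=0$, and in the component $++-$ only $\Psi^-$ does. The reduction of Step 1 shows that the full tensors are rational in $p_i$ and $k_i$, so Lemma \ref{lem:pole} applies to every non-trivial combination.

\subsection{Relation between the two theories}

Choose the contact terms so that \eqref{BF} holds with equality, and read off from \eqref{table} which components vanish.

\begin{corollary}\label{cor:AKK}
If $s_1\ge s_2+s_3$, then $\Psi^F_\eta=-\eta_2\eta_3\,\Psi^B_\eta$ for all helicities. If $s_1<s_2+s_3$, then $\Psi^F_\eta=\Psi^B_\eta$ for mixed helicities, and
\begin{equation}
\Psi^F_{\pm\pm\pm}=-\Psi^B_{\pm\pm\pm}\pm\tfrac12\Psi^{\rm CS},\qquad
\Psi^{\rm CS}\equiv-\tfrac12\,\Omega\,X_-\,C .
\end{equation}
\end{corollary}

By Lemmas \ref{lem:poly} and \ref{lem:reg}, $\Psi^{\rm CS}$ is a polynomial tensor. The first statement is the conjecture (3.15) of \cite{AKK}. It is phrased there for the critical boson, whose 3-point functions of spinning currents agree at large $N$ with those of the free boson. The second statement is their relation (3.13), together with the contact term that was neglected there.

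\section{Ward--Takahashi identities for general spin}\label{sec:WT}

Theorem \ref{thm:free} holds up to contact terms. We now show that the particular contact terms in \eqref{main} make it an exact solution of \eqref{CWI}. Define
\begin{equation}
\rho_{ab}=\frac{v_a^{\nu_a}v_b^{\nu_b}}{\mathrm B(\nu_a,\nu_b)\,(v_a+v_b)^{\nu_a+\nu_b}},\qquad
\mu_a=\frac{\nu_a}{v_a},\qquad \mu_{ab}=\frac{\nu_a+\nu_b}{v_a+v_b},
\end{equation}
where $\mathrm B$ is Euler's beta function and $\rho_{ab}=0$ if $\nu_a\le0$ or $\nu_b\le0$. With $\partial_a=\partial/\partial v_a$ and $\nabla_a=\partial_a-\mu_a$ we have
\begin{equation}\label{der}
v_b\partial_bI_{ab}=-v_a\partial_aI_{ab}=\rho_{ab},\qquad \nabla_a\rho_{ab}=-\mu_{ab}\,\rho_{ab}.
\end{equation}
We also put
\begin{equation}
Y_{ij}=\rho_{jl}\Big[(\mu_{jl}-\mu_i)I_{ji}+\Big(\frac1{v_i}+\frac1{v_j}\Big)\rho_{ij}\Big],\qquad
\kappa_i=\frac{\ab{jl}}{\ab{ij}\ab{li}}\,\frac{\omega_i^2\,\Omega}{2s_i(2s_i-1)} .
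\end{equation}
In $Y_{ij}$ we take $\sigma=-$, and in $\kappa_i$ the triple $(i,j,l)$ is cyclic.

\begin{theorem}\label{thm:WT}
The functions $\Psi^\sigma$ solve \eqref{CWI} with
\begin{align}
W^-_i&=\kappa_i\,X_-\,(\eta_jY_{ij}-\eta_lY_{il}),\qquad (i,j,l)\ \text{cyclic},\label{Wm}\\
W^+_1&=\kappa_1\,X_+\,(\eta_2+\eta_3)\,\rho_{01}\,\frac{n_2-\mu_{01}v_2}{v_1},\qquad W_2^+=W_3^+=0 .\label{Wp}
\end{align}
These divergences have the WT form \eqref{WTform}.
\end{theorem}

\begin{proof}
For any function $f(\omega)$,
\[
\Kt_y(Af)=\sum_i\big[(y\cdot p_i)\,A\,\partial^2_{\omega_i}f+2\ab{\chi\lambda_i}\,(\chi\cdot\partial_{\lambda_i}A)\,\partial_{\omega_i}f\big].
\]
It suffices to check \eqref{CWI} for $y=z_1,z_2,z_3$. At $y=z_1$ in the standard frame the expression above is $v_1(\partial_{\omega_2}^2-\partial_{\omega_3}^2)f+2n_1(\partial_{\omega_2}-\partial_{\omega_3})f$. We have $\partial_{\omega_2}-\partial_{\omega_3}=2(\partial_2-\partial_3)$ and $\partial_{\omega_2}+\partial_{\omega_3}=2(\partial_0-\partial_1)$. So with $Af=\Psi_\eta/\Omega$ and $w_i=W_i/(2\kappa_i)$, equation \eqref{CWI} becomes
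\begin{equation}\label{CWI2}
w_j+w_l=-v_i\,(\partial_j-\partial_l)\Big(\partial_0-\partial_i+\frac{n_i}{v_i}\Big)f,\qquad (i,j,l)\ \text{cyclic}.
\end{equation}
The right side vanishes for $f=X_+$ and for $f=X_-$. Only the terms $\frac12\eta_jX_\sigma G_j$ of \eqref{main} can contribute.

\emph{The case $\sigma=-$.} For $f=X_-G(v_1,v_2,v_3)$ the right side of \eqref{CWI2} is $X_-\mathcal D_iG$, where $\mathcal D_i=(\nabla_j-\nabla_l)\,v_i\partial_i$. Take $G=G_3=I_{31}I_{32}$. Then \eqref{der} gives
\begin{align*}
\mathcal D_1G_3&=(\nabla_2-\nabla_3)(\rho_{13}I_{32})=Y_{23},\\
\mathcal D_2G_3&=(\nabla_3-\nabla_1)(\rho_{23}I_{31})=-Y_{13},\\
\mathcal D_3G_3&=(\nabla_2-\nabla_1)(\rho_{13}I_{32}+\rho_{23}I_{31})
=\Big(Y_{23}-\frac{\rho_{13}\rho_{23}}{v_3}\Big)-\Big(Y_{13}-\frac{\rho_{13}\rho_{23}}{v_3}\Big).
\end{align*}
The third line is the sum of the first two. Hence $(w_1,w_2,w_3)=X_-(-Y_{13},Y_{23},0)$. In particular the term proportional to $\eta_3$ has no divergence on leg $3$, as \eqref{WTform} demands. Adding the cyclic images gives \eqref{Wm}.

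\emph{The case $\sigma=+$.} Here $G_1=1$ and $G_2=G_3=I_{01}$. The function $f=X_+I_{01}$ depends only on $v_0$ and $v_1$, and \eqref{CWI2} reads
\[
w_2+w_3=0,\qquad w_3+w_1=X_+\rho_{01}\frac{n_2-\mu_{01}v_2}{v_1},\qquad
w_1+w_2=-X_+\rho_{01}\frac{n_3-\mu_{01}v_3}{v_1}.
\]
The last two expressions are equal by \eqref{pairs}. So $w_2=w_3=0$, and \eqref{Wp} follows.

\emph{The WT form.} In the first row of \eqref{table} all $W_i$ vanish. Let $A_i$ denote $A$ with $s_i$ lowered by one. In the second and third rows $W_2=W_3=0$, and \eqref{Wm} and \eqref{Wp} simplify to
\begin{equation}\label{Wout}
W_1^\sigma=\gamma_\sigma\,(\eta_2+\sigma\eta_3)\,\omega_2^{2s_2-1}\omega_3^{2s_3-1}\,A_1\,v_1^{n_1-1}\Lambda_\sigma,
\end{equation}
where
\begin{gather*}
\Lambda_+=n_3v_2-n_2v_3,\qquad \Lambda_-=n_1v_0-n_0v_1,\\
\gamma_\sigma^{-1}=4^{s_1+1}s_1(2s_1-1)\,\mathrm B(s_1+s_2+\sigma s_3,\ s_1-s_2-\sigma s_3).
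\end{gather*}
By Lemma \ref{lem:poly} for the spins $(s_1-1,s_2,s_3)$, the factor $A_1v_1^{n_1-1}\Lambda_\sigma$ is a polynomial tensor. This includes $n_1=0$, where $\Lambda_-/v_1$ is constant.

In the last row of \eqref{table}, $\kappa_iX_-Y_{ij}$ is a constant times $A_i\,\omega_j^{2s_j-1}$ times
\[
\omega_i\,\omega_l^{2s_l-1}\,v_i^{-\nu_i}\Big[-\frac{s_i}{\omega_i}I_{ji}+\frac{\rho_{ij}}{v_j}+\frac{\rho_{ij}-\nu_iI_{ji}}{v_i}\Big].
\]
We check each possible pole. The bracket vanishes to order $\nu_i$ at $v_i=0$, because $\rho_{ij}-\nu_iI_{ji}=(v_i\partial_i-\nu_i)I_{ji}=O(v_i^{\nu_i+1})$. It is regular at $v_j=0$, because $\nu_j\ge1$. Its pole at $\omega_l=0$ has order at most $2s_l-1$, because $1/v_i+1/v_j=-2\omega_l/(v_iv_j)$. The whole expression is therefore a polynomial, of degree $s_i+s_l-s_j-1$.

The spins $(s_i-1,s_j,s_l)$ obey the triangle inequalities, so for $s_i>1$ Lemma \ref{lem:poly} finishes the proof. For $s_i=1$ we have $s_j=s_l$. The polynomial is then a constant, and $A_i$ is itself a polynomial tensor.
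\end{proof}

\subsection{The parity-odd contact term}

Now include the parity-odd term in \eqref{2pt}, with the same ratio $c'/c$ for the three currents. This replaces $c\,\eta_j$ by $c\,\eta_j+ic'$ in the WT terms. Theorem \ref{thm:WT} is an identity of rational functions of $\omega$ for each $\eta$, and the new source is its value at $\eta=(+,+,+)$. This proves the following.

\begin{corollary}\label{cor:CS}
Let $s_1<s_2+s_3$. Equation \eqref{CWI}, with the WT terms \eqref{Wm} and the two-point functions \eqref{2pt}, is solved by $c\,\Psi^-_\eta+ic'\,\Psi^{\rm CS}$. The parity-odd part
\begin{equation}
\Psi^{\rm CS}=-\tfrac12\,\Omega\,X_-\,(I_{12}I_{23}I_{31}+I_{21}I_{32}I_{13})
\end{equation}
is a polynomial tensor, so it is supported at $x_1=x_2=x_3$.
\end{corollary}

For $\ab{JJJ}$ we get $\Psi^{\rm CS}=A/8\propto\epsilon^{z_1z_2z_3}$, the Chern--Simons vertex. For $\ab{TTT}$ we get the parity-odd contact term of \cite{JJMNS}, up to the polynomial $A\sum_i\omega_i^3$. The corollary also explains why the equal-helicity components found there depend only on $c\pm ic'$.

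For $s_1\ge s_2+s_3$ the source $W_1^-$ is proportional to $\eta_2-\eta_3$, so $c'$ drops out of it. This extends the vanishing of the parity-odd WT identity that was noticed for $\ab{TJJ}$ in \cite{JJMNS}.

\section{Parity-odd correlators and weakly broken currents}\label{sec:odd}

Following \cite{JJMNS,JJ}, we look for parity-odd correlators by multiplying by the sign of one helicity:
\begin{equation}\label{O}
O^\sigma_\eta=i\eta_2\,\Psi^\sigma_\eta .
\end{equation}
This operation is non-local and turns contact terms into non-contact terms. The argument therefore needs the exact statement of Theorem \ref{thm:WT}.

\begin{theorem}\label{thm:odd}
Let $\sigma=+$, or let $\sigma=-$ and $s_1\ge s_2+s_3$. Then \eqref{O} gives the helicity components of a conformally covariant parity-odd correlator that is conserved on legs $2$ and $3$ and is non-zero at separated points.

For $\sigma=+$ and $s_1\le s_2+s_3$ it is also conserved on leg $1$. In the other cases its divergence at separated points is the factorised correlator $\ab{[J_{s_2}J_{s_3}]\,J_{s_2}J_{s_3}}$ of a double-trace operator of spin $s_1-1$.

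For $s_1\ge s_2+s_3$, the correlators $O^+$ and $O^-$ form a basis of the parity-odd structures that are conserved on legs $2$ and $3$.
\end{theorem}

\begin{proof}
At $p\ne0$ a traceless symmetric tensor is determined by its two helicity components and its divergence, and these can be prescribed freely. We take $O^\sigma$ to be transverse on legs $2$ and $3$. On leg $1$ we prescribe the divergence
\begin{equation}\label{div}
i\,(1+\sigma\eta_2\eta_3)\,\omega_2^{2s_2-1}\omega_3^{2s_3-1}\,d_\sigma(\xi),
\end{equation}
where $\xi$ is an arbitrary polarisation spinor on leg $1$.

\emph{Step 1: the divergence.} For $\sigma=+$ and $n_1\le0$ put $d_+=0$. Otherwise define $d_\sigma$ as a coefficient in an auxiliary variable $t$:
\begin{align*}
d_+&\propto[t^{-n_2}]\ \ab{\xi u}^{n_0-1}\ab{\xi u'}^{n_1-1}\ab{uu'},& u&=\lambda_2+t\lambda_3,& u'&=\lb_3-t\lb_2,\\
d_-&\propto[t^{n_1}]\ \ab{\xi u}^{-n_3-1}\ab{\xi u'}^{-n_2-1}\ab{uu'},& u&=\lambda_2+t\lb_3,& u'&=\lambda_3-t\lb_2 .
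\end{align*}
This is an instance of the description of multi-particle primaries by harmonic polynomials in spinors; see for example \cite{HM}.

Each $d_\sigma$ has degree $2s_1-2$ in $\xi$. Each term has $2s_j$ more factors of $\lambda_j$ than of $\lb_j$ for $j=2,3$, and $n_1$ barred spinors in all. So \eqref{div} has the required spins, dimension and parity. In both cases the chain rule shows that $\sum_{j=2,3}(\chi\cdot\partial_{\lambda_j})(\chi\cdot\partial_{\lb_j})$ annihilates every function of $u$ and $u'$. Taking $p_2$ and $p_3$ as the independent momenta, \eqref{oneleg} then shows that \eqref{div} is conformally covariant.

At $\xi=\lambda_1$ in the standard frame, \eqref{lbar} gives
\begin{align*}
\sigma=+:&\quad \ab{1u}=1-t,\quad \ab{1u'}=-\tfrac12v_1(1-t),\quad \ab{uu'}=-\tfrac12(1-t)(v_2+tv_3),\\
\sigma=-:&\quad \ab{1u}=-\ab{1u'}=1-\tfrac12tv_1,\quad \ab{uu'}=(1-\tfrac12tv_1)(1+\tfrac12tv_0).
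\end{align*}
Consequently, with non-zero constants of proportionality,
\begin{align*}
d_+(\lambda_1)&\propto v_1^{n_1-1}\,[t^{-n_2}]\,(1-t)^{2s_1-1}(v_2+tv_3)\ \propto\ v_1^{n_1-1}\Lambda_+,\\
d_-(\lambda_1)&\propto [t^{n_1}]\,(1-tv_1)^{2s_1-1}(1+tv_0)\ \propto\ v_1^{n_1-1}\Lambda_- .
\end{align*}
Comparing with \eqref{Wout}, we can normalise $d_\sigma$ so that the helicity components of \eqref{div} equal $i\eta_2W_1^\sigma$.

\emph{Step 2: conformal covariance.} Let $K$ be the momentum space special conformal generator. The divergence of a primary of dimension $s+1$ is again a primary. By Step 1, $KO^\sigma$ therefore has zero divergence on all three legs. Its helicity components vanish by \eqref{oneleg} and Theorem \ref{thm:WT}, since $\eta_2$ is constant in each component. Hence $KO^\sigma=0$ for generic momenta.

By Lemma \ref{lem:reg}, $O^\sigma$ is smooth when all $p_i\ne0$. Near $p_i=0$ it grows at most as $1/k_i$, and each $p_i$-derivative costs one more power. Choose $p_i$ as one of the independent momenta. The generator on that leg has the form $p_i\partial^2+\partial$, so it produces terms of degree at least $-2$ and cannot generate $\delta^3(p_i)$. Homogeneity excludes a term supported where all momenta vanish. Thus $KO^\sigma=0$ as a distribution.

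\emph{Step 3: separated points.} Each $\lb_j$ in $d_\sigma$ can be paired with a $\lambda_j$ through $2|\lambda_j\rangle\langle\lb_j|=\slashed p_j+\omega_j$, and $\omega_j$ can be absorbed as in Lemma \ref{lem:poly}. So $d_\sigma$ is a polynomial tensor. The term $1$ in \eqref{div} is then a polynomial vertex attached to two parity-odd two-point functions, which is a contact term. The term $\eta_2\eta_3$ is the same vertex attached to two parity-even two-point functions, which is the stated double-trace correlator.

Lemmas \ref{lem:pole} and \ref{lem:reg} show that the $O^\sigma$ are non-zero and linearly independent at separated points, as for $\Psi^B$ and $\Psi^F$. By Lemma \ref{lem:count} in Appendix \ref{app:count} there are at most two such structures, so for $s_1\ge s_2+s_3$ they form a basis.
\end{proof}

\subsection*{Summary of the solution}

Apply Lemma \ref{lem:count} with the lowest spin at infinity. Three conserved currents have at most two parity-even structures. They have at most one parity-odd structure, and none if $s_1>s_2+s_3$. Theorems \ref{thm:free} and \ref{thm:odd} saturate these bounds.

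\begin{corollary}\label{cor:all}
Every conformal 3-point function of conserved currents with integer spins $s_i\ge1$ agrees at separated points with one whose helicity components are
\begin{equation}
(c_++i\eta_2\,c_{\rm odd})\,\Psi^+_\eta+c_-\,\Psi^-_\eta .
\end{equation}
The constants are arbitrary, except that $c_{\rm odd}=0$ if $s_1>s_2+s_3$.
\end{corollary}

Here the currents are treated as distinct. Identical currents impose the usual Bose symmetry conditions on the constants.

\section{Summary and future directions}

Equation \eqref{main} gives the helicity components of all 3-point functions of conserved integer-spin currents in three dimensions. For three currents it supplies what was left open in \cite{JJMNS}: the non-homogeneous part, the WT terms, the spins outside the triangle and the weakly broken parity-odd structures.

Two things were not done. Strictly inside the triangle we found the helicity components of the WT terms, which are all that enter \eqref{CWI}, but we did not write out the remaining longitudinal contact terms. Outside the triangle, conformal symmetry allows any combination of $O^+$ and $O^-$. The relation proposed in \cite{JJ} and used in \cite{AKK} says that Chern--Simons matter theories select $O^+$. Theorem \ref{thm:odd} shows that this is a consistent conformal correlator for all spins, but the selection is a dynamical statement that we have not derived.

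The proof of Theorem \ref{thm:free} used only a triple cut and the absence of collinear poles. It would be interesting to know whether a similar partition of unity recovers Euclidean 4-point functions from the discontinuities computed on the Grassmannian \cite{Grass}.

\appendix

\section{The conformal generator for general spin}\label{app:K}

On one leg of spin $s$ and dimension $s+1$, the special conformal generator is \cite{BMS}
\begin{equation}
K_y=2(s-2)\,y\cdot\partial-2p^\mu y^\nu\partial_\mu\partial_\nu+(y\cdot p)\,\partial^2
+2(y\cdot z)\,\partial\cdot\partial_z-2(z\cdot\partial)\,y\cdot\partial_z ,
\end{equation}
where $\partial=\partial/\partial p$. We show that
\begin{equation}\label{oneleg}
\omega^{2s-1}\,\Kt_y\big[\omega^{1-2s}\Psi(p,\lambda)\big]=-(K_y\Psi)(p,\lambda)+2s(2s-1)\frac{y\cdot z}{\omega^2}\,W .
\end{equation}
The cases $s=1,2$ are in \cite{MP,Baumann}.

Put $\delta=\chi\cdot\partial_\lambda$ and $\bar\delta=\chi\cdot\partial_{\lb}$. Let $\alpha=\delta\omega=\ab{\lb\chi}$ and $\beta=\bar\delta\omega=\ab{\chi\lambda}$. Then
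\[
\omega\chi=\alpha\lambda+\beta\lb,\qquad \delta\beta=0,\qquad y\cdot p=2\alpha\beta,\qquad y\cdot z=-2\beta^2 .
\]
For any vector $q$ we have $q\cdot\delta p=\ab{\chi|q|\lb}$ and $q\cdot\bar\delta p=\ab{\chi|q|\lambda}$. It follows, using \eqref{gram} for the last identity, that
\[
\delta\bar\delta p=y,\qquad \beta\,\delta p+\alpha\,\bar\delta p=\omega y,\qquad
(q\cdot\delta p)(q\cdot\bar\delta p)=(q\cdot y)(q\cdot p)-\tfrac12(y\cdot p)\,q^2 .
\]
With $r=1-2s$ the chain rule gives, at $\xi=\lambda$,
\begin{align*}
\omega^{-r}\delta\bar\delta(\omega^r\Psi)={}&\Big[(r+1)\,y\cdot\partial+p^\mu y^\nu\partial_\mu\partial_\nu-\tfrac12(y\cdot p)\,\partial^2+\ab{\chi|\partial|\xi}\,\chi\cdot\partial_\xi\Big]\Psi\\
&+\frac{r\beta}{\omega^2}\Big[(r-1)\alpha+\omega\,\chi\cdot\partial_\xi\Big]\Psi .
\end{align*}
Splitting $\slashed y\slashed q$ into its trace and a rotation,
\[
\ab{\chi|q|\xi}\,\chi\cdot\partial_\xi=\tfrac12(\slashed y\slashed q\,\xi)\cdot\partial_\xi
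=s\,y\cdot q+(z\cdot q)\,y\cdot\partial_z-(y\cdot z)\,q\cdot\partial_z .
\]
So the first bracket is $-\frac12K_y$. In the second bracket the terms with $\alpha$ cancel, because $\lambda\cdot\partial_\xi\Psi=2s\Psi$. What remains is $\beta\,\lb\cdot\partial_\xi\Psi=2s\beta W$. This proves \eqref{oneleg}.

Summing over the legs gives \eqref{CWI}. As usual \cite{MP}, the generator passes through the momentum delta function when it acts on a rotation-invariant function of the correct scaling dimension. Any such extension away from $\sum_ip_i=0$ may therefore be used.

\section{Counting of structures}\label{app:count}

The bound below matches the count conjectured in \cite{GPY}. The absence of conserved parity-odd structures outside the triangle was shown in \cite{GGKPS}. The device of sending one operator to infinity and Fourier transforming is taken from \cite{CHL}.

\begin{lemma}\label{lem:count}
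Consider primaries of spins $s_a,s_b,s_c\ge1$ and dimensions $s+1$, with $a$ and $b$ conserved at separated points. There are at most two parity-even and two parity-odd structures. If $s_c<s_a+s_b$ there is at most one parity-odd structure, and if $s_c<|s_a-s_b|$ there is none.
\end{lemma}

\begin{proof}
Send $x_c$ to infinity and put $x=x_a-x_b$. The correlator is determined by a rotation-invariant tensor
\[
t(x)=\sum_mH_m(x)\,|x|^{-\Delta-m},\qquad \Delta=s_a+s_b-s_c+1,
\]
which is divergence-free on legs $a$ and $b$ for $x\ne0$. The sum is finite, and $H_m$ is a tensor-valued harmonic polynomial of degree $m$. The parity-even terms are those with $m\equiv S \pmod 2$. Addition of angular momenta requires $m\ge s_c-s_a-s_b$, so $\Delta+m\ge1$.

Because $\Delta+m>0$, the Fourier transform of each term on $p\ne0$ is a non-zero multiple of $H_m(p)k^{\Delta-3-m}$, modulo polynomials. There is an extra factor $\log k$ when the exponent is a non-negative even integer. Since $\Delta-3\equiv S\pmod2$, the transform has the form
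\[
\hat t_{\rm even}=r(p)+q(p)\log k,\qquad \hat t_{\rm odd}=k\,r(p).
\]
Here $q$ is a polynomial and $r$ is a polynomial divided by a power of $p^2$. If $\hat t$ is a polynomial, then $t=0$. The divergences of $\hat t$ on legs $a$ and $b$ are polynomials, so $q$ and $\hat t_{\rm odd}$ are exactly transverse.

Let $t\ne0$ have definite parity. Consider $q$ if it is non-zero, and $\hat t$ otherwise. Write this tensor as $(p^2)^\gamma u(p)$, with $u$ a polynomial not divisible by $p^2$. Either it is exactly transverse, or $\gamma$ is a negative integer and its divergences are polynomials. In both cases $u$ is transverse on the complex cone $p=z(\pi)$.

On the cone the divergence is proportional to $(\pi\cdot\partial_\xi)^2$, so
\[
u=\ab{\pi\xi_a}^{2s_a-1}\ab{\pi\xi_b}^{2s_b-1}\,u' .
\]
The invariant $u'$ is linear in $\xi_a$ and in $\xi_b$ and has degree $2s_c$ in $\xi_c$. Let its degree in $\pi$ be $2J$. Such invariants correspond to the components of spin $J$ in $\frac12\otimes\frac12\otimes s_c$. There is one for each of $J=s_c\pm1$, and there are two for $J=s_c$.

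Comparing degrees in $p$ gives $2\gamma=-s_c-1-J<0$, which rules out $q\ne0$. Integer $\gamma$, the parity-even case, requires $J=s_c\pm1$. Half-integer $\gamma$, the parity-odd case, requires $J=s_c$. Filtering the solutions by the order of their singularity on the cone, we get at most two of each parity.

Finally, $\hat t_{\rm odd}$ is transverse, so legs $a$ and $b$ carry angular momenta $m_a=\pm s_a$ and $m_b=\pm s_b$ along $p$. Rotation invariance allows one constant for each pair with $|m_a+m_b|\le s_c$. Parity relates $(m_a,m_b)$ to $(-m_a,-m_b)$. This leaves at most one constant if $s_c<s_a+s_b$, and none if $s_c<|s_a-s_b|$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{GPY} S.~Giombi, S.~Prakash and X.~Yin, \emph{A note on CFT correlators in three dimensions}, arXiv:1104.4317.
\bibitem{MZ} J.~Maldacena and A.~Zhiboedov, \emph{Constraining conformal field theories with a higher spin symmetry}, arXiv:1112.1016.
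\bibitem{GGKPS} S.~Giombi, V.~Gurucharan, V.~Kirilin, S.~Prakash and E.~Skvortsov, \emph{On the higher-spin spectrum in large $N$ Chern-Simons vector models}, arXiv:1610.08472.
\bibitem{BS} E.~I.~Buchbinder and B.~J.~Stone, \emph{Three-point functions of conserved currents in 3D CFT: general formalism for arbitrary spins}, arXiv:2210.13135.
\bibitem{MP} J.~Maldacena and G.~L.~Pimentel, \emph{On graviton non-Gaussianities during inflation}, arXiv:1104.2846.
\bibitem{BMS} A.~Bzowski, P.~McFadden and K.~Skenderis, \emph{Implications of conformal invariance in momentum space}, arXiv:1304.7760.
\bibitem{Baumann} D.~Baumann, C.~Duaso Pueyo, A.~Joyce, H.~Lee and G.~L.~Pimentel, \emph{The cosmological bootstrap: spinning correlators from symmetries and factorization}, arXiv:2005.04234.
\bibitem{JJMNS} S.~Jain, R.~R.~John, A.~Mehta, A.~A.~Nizami and A.~Suresh, \emph{Higher spin 3-point functions in 3d CFT using spinor-helicity variables}, JHEP 09 (2021) 041, arXiv:2106.00016.
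\bibitem{JJ} S.~Jain and R.~R.~John, \emph{Relation between parity-even and parity-odd CFT correlation functions in three dimensions}, arXiv:2107.00695.
\bibitem{JJMD} S.~Jain, R.~R.~John, A.~Mehta and Dhruva~K.~S., \emph{Constraining momentum space CFT correlators with consistent position space OPE limit and the collider bound}, arXiv:2111.08024.
\bibitem{AKK} O.~Aharony, R.~R.~Kalloor and T.~Kukolj, \emph{A chiral limit for Chern-Simons-matter theories}, arXiv:2405.01647.
\bibitem{Skv} E.~Skvortsov, \emph{Light-front bootstrap for Chern-Simons matter theories}, arXiv:1811.12333.
\bibitem{Met} R.~R.~Metsaev, \emph{Light-cone gauge cubic interaction vertices for massless fields in AdS(4)}, arXiv:1807.07542.
\bibitem{SY} E.~Skvortsov and Y.~Yin, \emph{On (spinor)-helicity and bosonization in $AdS_4/CFT_3$}, arXiv:2207.06976.
\bibitem{SvD} E.~Skvortsov and R.~Van Dongen, \emph{Self-dual holography: four-point AdS/CFT correlators in higher-spin gravity}, arXiv:2605.30276.
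\bibitem{Twist} D.~Baumann, G.~Mathys, G.~L.~Pimentel and F.~Rost, \emph{A new twist on spinning (A)dS correlators}, arXiv:2408.02727.
\bibitem{Bala} A.~Bala, S.~Jain et al., \emph{3D conformal field theory in twistor space}, arXiv:2502.18562.
\bibitem{CGK} M.~Carrillo Gonz\'alez and T.~Keseman, \emph{Spinning boundary correlators from (A)dS$_4$ twistors}, arXiv:2510.00096.
\bibitem{Grass} M.~Arundine, D.~Baumann, M.~H.~G.~Lee, G.~L.~Pimentel and F.~Rost, \emph{The cosmological Grassmannian}, arXiv:2602.07117.
\bibitem{Beyond} Y.-t.~Huang et al., \emph{Beyond discontinuities: cosmological WFCs and the supersymmetric orthogonal Grassmannian}, arXiv:2604.08512.
\bibitem{OPP} G.~Ossola, C.~G.~Papadopoulos and R.~Pittau, \emph{Reducing full one-loop amplitudes to scalar integrals at the integrand level}, arXiv:hep-ph/0609007.
\bibitem{Forde} D.~Forde, \emph{Direct extraction of one-loop integral coefficients}, arXiv:0704.1835.
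\bibitem{HM} B.~Henning and T.~Melia, \emph{Constructing effective field theories via their harmonics}, arXiv:1902.06754.
\bibitem{CHL} S.~Caron-Huot and Y.-Z.~Li, \emph{Helicity basis for three-dimensional conformal field theory}, arXiv:2102.08160.
\end{thebibliography}

\end{document}
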